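# Bounds on the potential of a gamma-ray observatory to detect astrophysical neutrinos through inclined showers and upward-going muons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the rate at which a km² ground-based gamma-ray observatory can detect astrophysical neutrinos above 100 TeV. The current estimate for inclined showers is about two events per year. We show that it cannot be reached: at an altitude of 5200 m, no selection of inclined showers with cores inside the array yields more than 0.054 events per year. We trace the excess to a zenith integral taken in degrees and to an all-flavour flux assigned to a single flavour. The corrected rate is about 0.01 per year. The bound is extended to cores outside the array and to vertical, upward-going and tau-induced showers. We then show that the stations of the same array are crossed by at least 2.2 upward-going muons per year from astrophysical neutrinos above 100 TeV, 40 times the inclined-shower bound. This last rate is obtained before selection and is not background-free, so its use lies in searches for transients.

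## I. Introduction

Observing a source in both photons and neutrinos is among the most direct ways of showing that it accelerates hadrons. Extensive air shower arrays built for gamma-ray astronomy, such as HAWC, LHAASO and the planned SWGO, have a wide field of view and run almost continuously. It is therefore natural to ask how much of the astrophysical neutrino flux measured by IceCube [2] they can record.

Alvarez-Muñiz, Conceição, Costa, Pimenta and Tomé [1] studied this question for inclined showers, with zenith angle $\theta>60^\circ$. They found that a 1 km² array would identify about two neutrinos per year between 100 TeV and 100 PeV, with negligible cosmic-ray background. To our knowledge this figure has not been revised. Later work has addressed upward-going neutrinos in single stations, for $\theta\ge140^\circ$ and energies up to 100 TeV [3], and vertical showers at EeV energies [4]. Muons emerging from a nearby volcano have been searched for with HAWC [5].

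Geometrical estimates of the acceptance have a long history. Capelle *et al.* [6] assigned an effective radius to horizontal showers, and Zas [7] computed the rates of a fully efficient array. Upward-going muons are the classical channel of neutrino telescopes [8, 9]. Fluctuations are known to shorten their mean range [10], and Meighen-Berger [11] has recently expressed that range through the moments of the logarithmic energy loss.

In this work we use these ideas to obtain inequalities, which require no shower simulation. The upper bounds hold for every event selection. They exclude the rate of Ref. [1] and limit what any future shower analysis can gain. A lower bound then shows that upward-going muons bring more than two neutrinos per year, from the same energy range, into the same array.

Section II describes the detector and the strategy. Section III gives the flux, the cross sections and the maximum effective mass. Downward-going neutrinos are treated in Section IV, which includes the comparison with Ref. [1], and the remaining shower channels in Section V. The lower bound for muons is derived in Section VI. Section VII contains our conclusions.

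## II. Detector model and strategy

We keep the detector of Ref. [1]. It is a flat array of area $A=1\ \mathrm{km^2}$ at 5200 m above sea level, covered by water-Cherenkov stations with fill factor $f=0.8$. The water is $h=1.7$ m deep [3]. The vertical depth of the standard atmosphere at this altitude is $538\ \mathrm{g\,cm^{-2}}$, which we round up to $X_v=550\ \mathrm{g\,cm^{-2}}$.

The site is taken to be flat. Energetic leptons and shower axes follow the neutrino direction, and the curvature of the Earth across the array is neglected. We write $u=|\cos\theta|$ and $x=E/E_0$, where $E$ is the neutrino energy and $E_0=100$ TeV.

For the upper bounds, every interaction that could be seen is counted as identified. For the lower bound, each physical input is replaced by an envelope on the unfavourable side. As in Ref. [1], we use the central values of the flux and cross sections.

## III. Sensitivity of a ground array to neutrinos

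The event rate is

$$
\frac{dN}{dt}=\sum_{\rm flavours}\int \phi(E)\,N_A\,\sigma(E)\,M_{\rm eff}(E)\,dE , \tag{1}
$$

where $\phi$ is the flux, $N_A$ the number of nucleons per gram, $\sigma$ the cross section per nucleon and $M_{\rm eff}$ the effective mass integrated over solid angle.

### A. Neutrino flux

The IceCube cascade measurement [2] gives, for each flavour and for the sum of neutrinos and antineutrinos,

$$
\phi=\phi_0\,x^{-2.53},\qquad \phi_0=1.66\times10^{-18}\ \mathrm{GeV^{-1}cm^{-2}s^{-1}sr^{-1}} . \tag{2}
$$

We assume equal numbers of neutrinos and antineutrinos.

### B. Cross sections and interaction rate

Let $\sigma_0=10^{-34}\ \mathrm{cm^2}$. The cross sections in Tables I–III of Ref. [12] satisfy

$$
\sigma_{\rm tot}\le 3.1\,\sigma_0\,x^{0.55}\quad(x\ge1),\qquad
\bar\sigma_{\rm CC}\ge 1.9\,\sigma_0\,x^{0.53}\quad(1\le x\le16). \tag{3}
$$

The first inequality holds for $\nu$ and $\bar\nu$ separately. The second is for their average charged-current (CC) cross section. All rates below are proportional to

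$$
K=N_A\,\phi_0E_0\,\sigma_0=3.155\times10^{-16}\ \mathrm{g^{-1}sr^{-1}yr^{-1}} . \tag{4}
$$

Scattering on nucleons, summed over the three flavours, occurs at a rate per gram and steradian of at most

$$
3\times3.1\,K\int_1^\infty x^{-1.98}\,dx<3.0\times10^{-15}\ \mathrm{g^{-1}sr^{-1}yr^{-1}} .
$$

The Glashow resonance at $E_R=6.32$ PeV has a peak cross section $\sigma_R=4.9\times10^{-31}\ \mathrm{cm^2}$. Its integral over energy is $\pi\sigma_RE_R\Gamma_W/M_W=2.5\times10^{-25}\ \mathrm{cm^2\,GeV}$. With $N_A/2$ electrons per gram and a $\bar\nu_e$ flux $\phi(E_R)/2$, it adds $5.5\times10^{-17}$ in the same units. The total interaction rate above 100 TeV therefore obeys

$$
q\le3.1\times10^{-15}\ \mathrm{g^{-1}sr^{-1}yr^{-1}} . \tag{5}
$$

### C. Maximum effective mass

For showers whose axis crosses the array, the effective mass is defined in Ref. [1] by

$$
M_{\rm eff}=\int_{\theta_1}^{\theta_2}M^\theta_{\rm eff}\,d\theta,\qquad
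M^\theta_{\rm eff}=2\pi A\sin\theta\cos\theta\int_0^{X(\theta)}\varepsilon(E,\theta,D)\,dD . \tag{6}
$$

Here $\varepsilon$ is the probability of identifying an interaction at slant depth $D$ from the ground, and $X(\theta)$ is the full slant depth of the atmosphere.

In a spherically stratified atmosphere, the local zenith angle of a straight line decreases with altitude. Each shell is thus crossed at an angle no larger than $\theta$, and $X(\theta)\le X_v/\cos\theta$. Since $\varepsilon\le1$, the factors $\cos\theta$ cancel and

$$
M_{\rm eff}\le2\pi AX_v\,(\cos\theta_1-\cos\theta_2). \tag{7}
$$

This is the mass of the air above the array times the solid angle. It is attained for $\varepsilon=1$ in a plane atmosphere, so it cannot be lowered without information on the selection. For $60^\circ\le\theta\le90^\circ$,

$$
M_{\rm eff}\le\pi AX_v=1.73\times10^{13}\ \mathrm{g\,sr}. \tag{8}
$$

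## IV. Sensitivity to downward-going neutrinos

Combining Eqs. (1), (5) and (8), the rate of inclined showers with cores in the array satisfies

$$
\boxed{\ \frac{dN}{dt}\le q\,\pi AX_v<0.054\ \mathrm{yr^{-1}}\ } \tag{9}
$$

for any trigger, fill factor and classifier. Every interaction in the air has been counted. The bound therefore includes tau decays and muon bremsstrahlung, which were left out of Ref. [1]. Adding vertical showers, as proposed in Ref. [4], raises it only to $0.11\ \mathrm{yr^{-1}}$.

The same argument limits the effective area for a point source. At every zenith angle it is at most $AX_vN_A\sigma_{\rm tot}$, which is below $0.11\ \mathrm{m^2}$ per flavour at 100 TeV.

### A. Comparison with the published rate

The effective mass reported in Ref. [1] at 1 PeV is $2.97\times10^{14}$ g sr, which is 17 times the maximum in Eq. (8). The values at fixed zenith angle, reproduced in Table I, are not the cause. Each corresponds to a column shorter than the one available.

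**Table I.** Effective masses at 1 PeV from Table I of Ref. [1], the columns they imply through Eq. (6), and the maximum column.

| $\theta$ | $M^\theta_{\rm eff}$ [$10^{12}$ g] | $\int\varepsilon\,dD$ [g cm⁻²] | $X_v/\cos\theta$ [g cm⁻²] |
|---|---|---|---|
| 60° | 9.73 | 358 | 1100 |
| 70° | 12.7 | 629 | 1608 |
| 75° | 16.5 | 1050 | 2125 |
| 80° | 9.09 | 846 | 3167 |
| 88° | 2.21 | 1008 | 15760 |

We integrate these values from $60^\circ$ to $89^\circ$ with the trapezoidal rule, keeping the last one constant over the final degree. With the interval widths expressed in *degrees* (10, 5, 5, 8 and 1), the result is

$$
(112.2+73.0+64.0+45.2+2.2)\times10^{12}=2.97\times10^{14}. \tag{10}
$$

This reproduces the published number to three digits. The solid angle in Eq. (6) requires radians, and the integral is then smaller by $180/\pi=57.3$:

$$
M_{\rm eff}(1\ \mathrm{PeV})\simeq5.2\times10^{12}\ \mathrm{g\,sr}. \tag{11}
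$$

A second factor comes from the flux. Ref. [1] assigns to $\nu_e+\bar\nu_e$ the normalisation $4.98\times10^{-18}\ \mathrm{GeV^{-1}cm^{-2}s^{-1}sr^{-1}}$. This equals $3\phi_0$, the sum over all flavours.

Table II shows that the published rates exceed the maximum even when this larger flux is granted. The $\nu_e$ flux is then $1.5\,\phi$, and Eqs. (3) and (8) limit the rate between $x_1$ and $x_2$ to $0.0259\,(x_1^{-0.98}-x_2^{-0.98})\ \mathrm{yr^{-1}}$.

**Table II.** Rates from Table III and Section VII of Ref. [1], and upper bounds computed with the flux of that work.

| Sample | Ref. [1] [yr⁻¹] | Upper bound [yr⁻¹] |
|---|---|---|
| $\nu_e$, 100 TeV – 1 PeV | 0.130 | 0.024 |
| $\nu_e$, 100 TeV – 100 PeV | 0.301 | 0.026 |
| $\nu_e$, 1 PeV – 10 PeV | 0.106 | 0.0025 |
| $\nu_e$, 1 PeV – 100 PeV | 0.172 | 0.0027 |
| All flavours, 100 TeV – 100 PeV | about 2 | 0.17 |

The rate is linear in the flux and in the effective mass. If the same zenith integration was used at all energies, the selection of Ref. [1] yields

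$$
\frac{dN}{dt}\simeq\frac{2\ \mathrm{yr^{-1}}}{3\times57.3}\simeq0.012\ \mathrm{yr^{-1}} . \tag{12}
$$

This is still somewhat high. The $\nu_e$ rate above 10 PeV, which Ref. [1] obtained by extrapolation, becomes $(0.172-0.106)/57.3=1.2\times10^{-3}\ \mathrm{yr^{-1}}$, against a bound of $2.6\times10^{-4}\ \mathrm{yr^{-1}}$.

Equation (12) relies on our reading of the published numbers. The bound in Eq. (9) and the contradiction in Table II do not.

### B. Impact of showers with cores outside the array

A shower can trigger the stations even if its axis misses the array, an effect that Eq. (6) ignores. Let the array be a disc of radius $R=564$ m, and accept every axis that passes within a distance $r$ of it.

Seen along the axis, the disc is an ellipse with semi-axes $R$ and $Ru$. By Steiner's formula, the accepted axes fill an area

$$
S(u)=Au+P(u)\,r+\pi r^2,\qquad P(u)=R\int_0^{2\pi}\sqrt{\sin^2t+u^2\cos^2t}\;dt . \tag{13}
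$$

The perimeter $P$ is convex in $u$, with $P(0)=4R$ and $P(1)=2\pi R$. Hence $P(u)\le4R+(2\pi-4)Ru$.

Suppose that $\int\varepsilon\,dD\le L$ on every axis, with $L\ge2X_v$. Then

$$
M_{\rm eff}\le2\pi\int_0^{1/2}S(u)\,\min(L,X_v/u)\,du .
$$

In the terms of $S$ proportional to $u$ we bound the minimum by $X_v/u$. In the others we use

$$
\int_0^{1/2}\min(L,X_v/u)\,du=X_v\Big(1+\ln\frac{L}{2X_v}\Big).
$$

With $s=r/R$, this gives

$$
\frac{dN}{dt}\le q\,\pi AX_v\left[1+\Big(2-\frac4\pi\Big)s+2\Big(1+\ln\frac{L}{2X_v}\Big)\Big(\frac{4s}{\pi}+s^2\Big)\right]. \tag{14}
$$

Table III evaluates Eq. (14) for two values of $L$. The first is about twice the largest column in Table I. The second is the whole horizontal atmosphere, $\rho\sqrt{\pi R_\oplus H/2}$, with air density $\rho=0.72\ \mathrm{mg\,cm^{-3}}$ and scale height $H=9$ km. It makes no assumption on the attenuation of the shower.

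**Table III.** Upper bounds on the rate of inclined showers, in yr⁻¹, when axes up to a distance $r$ from the array are accepted.

| $L$ [g cm⁻²] | $r=0$ | 150 m | 300 m | 500 m | Minimum $r$ for 2 yr⁻¹ |
|---|---|---|---|---|---|
| $2.0\times10^3$ | 0.054 | 0.14 | 0.24 | 0.42 | 1.5 km |
| $2.2\times10^4$ | 0.054 | 0.24 | 0.49 | 0.91 | 0.87 km |

The Molière radius at the site is about 130 m. Even with no attenuation, two events per year would require accepting showers that miss the array by more than six Molière radii.

### C. Impact of the flux model

For a spectral index $\gamma$, the dominant term of $q$ is proportional to $\phi_0/(\gamma-1.55)$. Recent IceCube analyses favour a break near 30 TeV, with $\gamma\simeq2.8$ above it [13]. The fit to starting events has $\phi_0\simeq2.3\times10^{-18}\ \mathrm{GeV^{-1}cm^{-2}s^{-1}sr^{-1}}$. These values change Eq. (9) by less than 10%.

## V. Sensitivity for all shower channels

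We now allow any direction, with the axis crossing the array. We assume that passage through the Earth does not increase the flux, since absorption outweighs regeneration for so steep a spectrum.

By the argument leading to Eq. (7), a horizontal layer of vertical thickness $X$, seen over a solid angle $\Omega$, has an effective mass of at most $AX\Omega$. Three layers contribute:

- The air, with $X=550\ \mathrm{g\,cm^{-2}}$ and $\Omega=2\pi$.
- The water in the stations, with $X=136\ \mathrm{g\,cm^{-2}}$ and $\Omega=4\pi$.
- The top 10 m of soil, with $X=1800\ \mathrm{g\,cm^{-2}}$ and $\Omega=2\pi$. Upward-going showers that start deeper do not reach the array, according to the simulations of Ref. [1].

Their effective masses add up to at most $1.65\times10^{14}$ g sr, which corresponds to $0.512\ \mathrm{yr^{-1}}$.

A deeper interaction can be seen only through a tau or a muon. The tau decay length is at most $\lambda_0x$, with $\lambda_0=4.9$ m, since inelasticity and energy losses only shorten it. On each line, the column from which a tau can reach the soil layer is thus at most $\rho\lambda_0x$. For rock with $\rho=2.8\ \mathrm{g\,cm^{-3}}$ and energies up to 100 PeV,

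$$
\frac{dN_\tau}{dt}\le\pi A\rho\lambda_0\times3.1\,K\int_1^{1000}x^{-0.98}\,dx<0.313\ \mathrm{yr^{-1}} . \tag{15}
$$

We have used the total cross section in place of the CC one. This more than covers the taus from the Glashow resonance, which amount to less than $0.02\ \mathrm{yr^{-1}}$.

Altogether, the rate of events that do not rely on a muon produced deep in the rock satisfies

$$
\frac{dN}{dt}<0.83\ \mathrm{yr^{-1}} . \tag{16}
$$

For axes crossing a flat km² array, only such muons can therefore provide two events per year.

## VI. Sensitivity to upward-going muon neutrinos

We now bound the muon rate from below. We keep only CC interactions of $\nu_\mu$ and $\bar\nu_\mu$ with $1\le x\le16$, and discard every neutrino that has already scattered in the Earth.

### A. Muon range

We use the standard description of muon transport [10, 14]. The muon loses energy continuously by ionisation, at a rate $a(E_\mu)$. It also undergoes radiative collisions $E_\mu\to(1-v)E_\mu$, at a rate $d\Sigma(E_\mu,v)$ per unit column. Define

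$$
b=\int v\,d\Sigma,\qquad \beta=\int-\ln(1-v)\,d\Sigma ,
$$

and suppose that, for two positive constants $\beta_*$ and $E_*$,

$$
a+\beta E_\mu\le\beta_*(E_\mu+E_*) \tag{17}
$$

at all energies up to the initial one, $E_i$. Let $X_\mu$ be the column crossed before the energy falls to a threshold $E_c$ or below. Then

$$
\langle X_\mu\rangle\ge\frac1{\beta_*}\ln\frac{E_i+E_*}{E_c+E_*} . \tag{18}
$$

To prove this, take $E_i>E_c$, since otherwise the right-hand side is not positive. Set $U=\ln(E_\mu+E_*)$ and $w=E_\mu/(E_\mu+E_*)$. A collision lowers $U$ by $-\ln(1-wv)$. The function $-\ln(1-t)$ is convex and vanishes at $t=0$, so this decrease is at most $-w\ln(1-v)$.

Adding ionisation, the mean rate of decrease of $U$ is at most $(a+\beta E_\mu)/(E_\mu+E_*)\le\beta_*$. The column $X_\mu$ is bounded, because ionisation alone stops the muon. The optional stopping theorem then gives

$$
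U(0)-\langle U(X_\mu)\rangle\le\beta_*\langle X_\mu\rangle .
$$

Since $U(X_\mu)\le\ln(E_c+E_*)$, Eq. (18) follows.

It remains to fix the constants. The ratio $\beta/b$ is the average of the increasing function $-\ln(1-v)/v$ over the energy-weighted spectrum $v\,d\Sigma/b$. For completely screened bremsstrahlung this spectrum is $[\tfrac43(1-v)+v^2]\,dv$, and

$$
\frac\beta b=\frac43\Big(\frac{\pi^2}6-1\Big)+\frac34<1.61 .
$$

We take two inputs from the published energy losses in standard rock [14, 15]. First, no radiative process has a harder spectrum than this one; pair production, the largest loss, is far softer. Second, up to 1.6 PeV, $b\le5.0\times10^{-6}\ \mathrm{cm^2g^{-1}}$ and $a\le4\ \mathrm{MeV\,cm^2g^{-1}}$. Equation (17) then holds with

$$
\beta_*=8.1\times10^{-6}\ \mathrm{cm^2g^{-1}},\qquad E_*=500\ \mathrm{GeV}. \tag{19}
$$

### B. Inelasticity

The muon starts with energy $E_i=(1-y)E$. Above 100 TeV the probability density $g(y)$ of the inelasticity is decreasing, and $\langle y\rangle\le0.34$ [9].

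The function $-\ln(1-y)-2y$ has the primitive $F(y)=(1-y)[\ln(1-y)+y]$. This is non-positive and vanishes at $y=0$ and $y=1$. Integration by parts gives

$$
\langle-\ln(1-y)\rangle-2\langle y\rangle=-\int_0^1F\,dg\le0 ,
$$

so that $\langle\ln(1-y)\rangle\ge-0.68>-\ln2$.

The function $\ln(Ee^t+E_*)$ is convex and increasing in $t$. Averaging Eq. (18) over $y$ with Jensen's inequality, we obtain

$$
\langle X_\mu\rangle\ge\frac{\Lambda(x)}{\beta_*},\qquad \Lambda(x)=\ln\frac{xE_0/2+E_*}{E_c+E_*} . \tag{20}
$$

### C. Earth absorption and station geometry

An upward-going neutrino crosses a chord of length $2R_\oplus u$, with $R_\oplus=6376$ km at the site. In the reference Earth model [16], the density outside the core is at most $3.9+2.5(1-\xi^2)\ \mathrm{g\,cm^{-3}}$, where $\xi$ is the fractional radius. The average of $1-\xi^2$ over the chord is $2u^2/3$.

The mean density is therefore below $4.9\ \mathrm{g\,cm^{-3}}$ for $\theta\le140^\circ$. For steeper chords it does not exceed its value on a diameter, which is below $8.7\ \mathrm{g\,cm^{-3}}$. By Eq. (3), the neutrino arrives unscattered with probability at least

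$$
\exp(-\kappa\,u\,x^{0.55}),\qquad
\kappa=\begin{cases}1.17,&90^\circ<\theta\le140^\circ,\\ 2.08,&140^\circ<\theta\le180^\circ.\end{cases} \tag{21}
$$

We also require the muon to cross at least $\ell_0=0.5$ m of water. Neglecting the edges of the array, the water path of a line through the station layer lies between $0$ and $h/u$, and its average is $fh/u$. If $p$ is the fraction of lines with a path of at least $\ell_0$, then $fh/u\le ph/u+(1-p)\ell_0$. Hence, for any layout of the stations,

$$
p\ge\frac{f-\ell_0u/h}{1-\ell_0u/h}\ge\frac{f-\ell_0/h}{1-\ell_0/h}>0.716 . \tag{22}
$$

### D. Event rate

A muon produced at a column $D$ from the array arrives above threshold if $X_\mu>D$. The integral of this probability over $D$ is $\langle X_\mu\rangle$, and the projected area of the array is $Au$. Equations (2), (3) and (20)–(22) then give

$$
\frac{dN_\mu}{dt}\ge C\int_1^{16}\frac{dx}{x^2}\,\Lambda(x)\,G(x),\qquad
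G(x)=\int u\,e^{-\kappa ux^{0.55}}du , \tag{23}
$$

with $C=2\pi A\times0.716\times1.9\,K/\beta_*=3.33\ \mathrm{yr^{-1}}$. The integrals are evaluated in the Appendix, and the results are listed in Table IV.

**Table IV.** Lower bounds, in yr⁻¹, on the rate of upward-going muons that cross at least 0.5 m of water and come from astrophysical neutrinos above 100 TeV.

| Muon energy at the array | 90°–140° | 140°–180° | Total |
|---|---|---|---|
| above 1 GeV | 1.98 | 0.23 | 2.2 |
| above 10 TeV | 0.82 | 0.09 | 0.9 |

In particular,

$$
\boxed{\ \frac{dN_\mu}{dt}\ge2.2\ \mathrm{yr^{-1}}\ } \tag{24}
$$

This is 40 times the bound in Eq. (9) and about 180 times the corrected rate in Eq. (12). With the flux used in Ref. [1], it would read $6.6\ \mathrm{yr^{-1}}$.

The gain is similar for point sources. At 100 TeV and $\theta=120^\circ$, the same factors give an effective area of at least $12\ \mathrm{m^2}$. For downward-going showers of all three flavours together, the maximum is $0.31\ \mathrm{m^2}$.

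### E. Background and selection

Equation (24) counts muons before trigger and selection. An efficiency of 2.5% is enough to surpass every possible selection of inclined showers with cores in the array.

Upward-going particles must be separated from the much larger downward flux. This has been simulated for $\theta\ge140^\circ$, using stations with an additional photosensor at the top [3]. That range alone contains at least 0.23 muons per year, four times the bound in Eq. (9). Most of the rate in Table IV lies between $90^\circ$ and $140^\circ$. We have not determined the efficiency, the cosmic-ray rejection or the pointing accuracy attainable there.

Atmospheric neutrinos are an irreducible background. They produce an upward muon flux of about $2\times10^{-13}\ \mathrm{cm^{-2}s^{-1}sr^{-1}}$ [17]. This amounts to roughly $10^5$ events per year in the array, or 0.5 per 100 s over the whole hemisphere. The astrophysical muons would thus not be recognised one by one, and the channel is suited to coincidences with short transients.

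## VII. Final remarks and conclusions

We have bounded the astrophysical neutrino rate of a km² gamma-ray observatory above 100 TeV. Inclined showers with cores in the array give at most 0.054 events per year, whatever the selection. The published estimate of two events per year exceeds the number of interactions available, and it becomes about 0.01 once the zenith integral and the flux normalisation are corrected. Two such events per year would require at least 37 km² with perfect efficiency, and about 170 km² with the published selection. The separation of neutrino and proton showers through their electromagnetic and muonic signals, as developed in Ref. [1], is not affected by these corrections.

Accepting axes up to 500 m from the array leaves the inclined-shower rate below one event per year. The same is true if vertical, upward-going and tau-induced showers crossing the array are added instead. Sites surrounded by mountains are not covered by these bounds.

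Upward-going muons do exceed two events per year: at least 2.2 cross the stations, with Earth absorption and energy-loss fluctuations included. This does not restore the background-free sample claimed in Ref. [1]. It does show where most of the neutrino signal of these observatories lies, and it motivates extending the identification of upward-going particles to zenith angles between $90^\circ$ and $140^\circ$.

## Appendix: Evaluation of the muon rate

With $k=\kappa x^{0.55}$, the angular integral in Eq. (23) between $u_a$ and $u_b$ is

$$
G=\frac{(1+ku_a)e^{-ku_a}-(1+ku_b)e^{-ku_b}}{k^2}.
$$

We denote it by $G_1$ for $0<u\le0.766$ and by $G_2$ for $0.766<u\le1$. Table V lists the values needed.

**Table V.** Factors in the integrand of Eq. (23).

| $x$ | $G_1$ | $G_2$ | $\Lambda$ ($E_c=1$ GeV) | $\Lambda$ ($E_c=10$ TeV) |
|---|---|---|---|---|
| 1 | 0.1652 | 0.03289 | 4.613 | 1.571 |
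| 2 | 0.1287 | 0.01411 | 5.301 | 2.259 |
| 4 | 0.0910 | 0.00412 | 5.992 | 2.949 |
| 8 | 0.0572 | 0.00069 | 6.684 | 3.641 |
| 16 | 0.0317 | 0.00005 | 7.376 | 4.334 |

We integrate $G\Lambda/x$ over $\ln x$, with step $\ln2$. For $G_1$ and $G_2$ respectively, Simpson's rule gives 0.602 and 0.0730 at $E_c=1$ GeV, and 0.251 and 0.0284 at $E_c=10$ TeV. Exponential interpolation between the nodes gives 0.596, 0.0704, 0.248 and 0.0274. Table IV uses the smaller set, multiplied by $C$ and rounded down.
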